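\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\uT}{{\underline T}}
\newcommand{\tX}{\widetilde X}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A sharp Nash-Moser theorem]{A sharp Nash-Moser theorem for singular evolution equations. Exact loss of derivatives and optimal threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider singular evolution equations whose linearization satisfies a tame energy estimate, with a loss of $d$ derivatives on the reference state and of $d'$ derivatives on the data. We solve them, on a time interval independent of the singular parameter, for all data with more than $d+d'$ derivatives. In Sobolev and Besov scales the solution loses exactly $d'$ derivatives, as in the linear problem. The proof uses neither a second derivative of the nonlinearity nor an evolution operator for the singular part. Counterexamples show that the threshold $d+d'$ cannot be reached, even in a Hilbert scale, and that the loss $d'$ cannot be reached in a general Banach scale. This determines the exact range of indices in the existence theorem of Alvarez-Samaniego and Lannes.
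\end{abstract}
\maketitle

\section{Introduction}

\subsection{General setting}

This paper is concerned with the initial value problems
\begin{equation}\label{ivp}
\dt u+\frac1\eps\cL^\eps(t)u+\cF^\eps[t,u]=h,\qquad u_{\vert t=0}=u_0,
\end{equation}
where $0<\eps<\eps_0$, and where the linear operator $\cL^\eps$ and the nonlinear operator $\cF^\eps$ are of order $m$ in a Banach scale $(X^s)$. The linearized equation is assumed to satisfy a tame estimate, uniform in $\eps$, which loses $d$ derivatives on the reference state and $d'$ derivatives on the data. We count derivatives from the lowest index at which this estimate holds.

Alvarez-Samaniego and Lannes \cite[Theorem 1]{AL} proved that, if $D>\delta:=\max\{d,m+d'\}$, data with $P$ derivatives produce a solution with $D$ derivatives on a time interval independent of $\eps$, provided that
$$
P>\delta+\frac{D}{D-m-d'}\Big(\sqrt\delta+\sqrt{2(\delta+D-m-d')}\Big)^2 .
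$$
The right-hand side is at least $2D+\delta$. It equals $38$ for the values $m=d=2$, $d'=0$, $D=4$ used in \cite{AL} for the Green-Naghdi equations. We show that, when $m,d>0$, the necessary and sufficient condition for existence is
\begin{equation}\label{range}
P>\max\{D,d\}+d'.
\end{equation}
In Sobolev and Besov scales we also reach $P=D+d'$, for every $D>d$.

The sharpest abstract Nash-Moser theorems known to us are of two kinds. Those of the first kind give the exact loss of derivatives. They are due to H\"ormander \cite{H} for H\"older spaces and to Baldi and Haus \cite{BH} for Sobolev spaces; Stevenson and Tice \cite{ST} obtain the continuity of the inverse as well. These theorems rest on quadratic estimates. They need a tame second derivative, and the hypotheses of \cite{BH} place the regularity of the solution above $m+d'$. The second kind is the surjection theorem of Ekeland and S\'er\'e \cite{ES}, which only needs G\^ateaux differentiability. After a shift of the target scale, its threshold is our condition $P>d+d'$. However, it loses strictly more than $d'$ derivatives, it requires the smoothing operators to be nested projections, and it leaves the case of equality in the threshold undecided. (In another direction, \cite{TZ,ES} allow the linear estimates to blow up as $\eps\to0$, which we do not consider.)

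Our theorem gives the exact loss down to the threshold of Ekeland and S\'er\'e, without second derivative and for arbitrary smoothing operators. We also prove that the threshold itself is excluded. The iteration combines the telescoping of errors of \cite{H} and the dyadic summation of \cite{BH} with the idea, taken from \cite{E,ES}, of solving a truncated nonlinear problem at each step by a variational argument. We use an ordering principle for this, in the spirit of \cite{BB,IZ}. The new point is that the truncation is placed inside the nonlinearity, slightly above the current frequency. The errors are then smaller than any power of this frequency, so they have no effect on the regularity of the solution, and they never involve $\eps^{-1}\cL^\eps$.

\subsection{Organization of the paper}

The assumptions are listed in Section \ref{sectass}. The main theorem is stated and proved in Section \ref{sectNM}. Section \ref{sectfurther} deals with uniqueness, continuous dependence and the source term. Section \ref{sectopt} contains the counterexamples, the necessity of (\ref{range}), and two questions that we do not settle.

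\subsection{Notations}\label{sectnot}

As in \cite{AL}, a \emph{Banach scale} is a decreasing family of Banach spaces $(X^s)_{s\in\R}$, with norms $|\cdot|_s$ nondecreasing in $s$, and with linear operators $\cS_\theta$ ($\theta\ge1$) such that, for $s\le s'$,
\begin{equation}\label{smooth}
|\cS_\theta u|_{s'}\le C\theta^{s'-s}|u|_s,\qquad |(1-\cS_\theta)u|_s\le C\theta^{s-s'}|u|_{s'}.
\end{equation}
These bounds imply the usual convexity inequalities between the norms.\\
- We write $X^\infty=\bigcap_sX^s$ and $X^s_\tau=C([0,\tau];X^s)$. The space $E^s_\tau$ consists of the $u\in X^s_\tau$ with $\dt u\in X_\tau^{s-m}$, and its norm is $|u|_{X^s_\tau}+|\eps\dt u|_{X^{s-m}_\tau}$. With $\cS_\theta$ acting at fixed time, these are Banach scales, with constants independent of $\tau$ and $\eps$.\\
- We set $\theta_j=2^j$, $S_j=\cS_{\theta_j}$, $\Delta_j=S_{j+1}-S_j$ for $j\ge0$, and $\Delta_{-1}=S_0$. By (\ref{smooth}),
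\begin{equation}\label{block}
|\Delta_ju|_s\le C\theta_j^{s-r}|u|_r\qquad\mbox{for all } r,s\in\R.
\end{equation}
- For $r\in\R$ and $1\le q\le\infty$, the space $X^{r,q}$ consists of the $u\in\bigcup_sX^s$ such that
$$
|u|_{r,q}:=\|(c_j(u))_{j\ge-1}\|_{\ell^q}<\infty,\qquad c_j(u):=\theta_j|\Delta_ju|_{r-1}+\theta_j^{-1}|\Delta_ju|_{r+1}.
$$
These are the real interpolation spaces of the scale, and $X^{r,1}\subset X^r\subset X^{r,\infty}\subset X^s$ for $s<r$. If $X^s=H^s$, then $X^{r,q}=B^r_{2,q}$ and $X^{r,2}=H^r$.\\
- The same construction in the scale $(X^s_\tau)$ gives the Chemin-Lerner spaces $\tX^{r,q}_\tau$. By dominated convergence, $\tX^{r,q}_\tau\subset C([0,\tau];X^{r,q})$ when $q<\infty$.

\smallskip
We only need the following classical property of these spaces.

\begin{lemma}\label{lemsum}
Let $a<r<b$ and $\beta=\min\{r-a,b-r\}$. Suppose that $u=\sum_{j\ge-1}w_j$, with $|w_j|_s\le c_j\theta_j^{s-r}$ for $s=a$ and $s=b$. Then, for all $s\in\R$,
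$$
|\Delta_ku|_s\le C\theta_k^{s-r}\sum_j2^{-\beta|j-k|}c_j .
$$
In particular $|u|_{r,q}\le C\|(c_j)\|_{\ell^q}$.
\end{lemma}
\begin{proof}
Estimate $\Delta_kw_j$ by (\ref{block}), using the norm $|w_j|_a$ if $j\ge k$ and the norm $|w_j|_b$ if $j<k$. The last assertion follows from Young's inequality.
\end{proof}
Taking $w_j=\Delta_ju$, we see conversely that every $u\in X^{r,q}$ satisfies, for all $s$,
\begin{equation}\label{env}
|\Delta_ku|_s\le C\theta_k^{s-r}\tilde c_k(u),\qquad \tilde c_k(u):=\sum_j2^{-|j-k|}c_j(u),\qquad \|\tilde c(u)\|_{\ell^q}\le C|u|_{r,q}.
\end{equation}

\subsection{Main assumptions}\label{sectass}

We fix $T>0$ and $m,d,d'\ge0$, and we put $\mu=m+d'$. In the notations of \cite{AL}, $d=d_1$ and $d'=d_1'$, and the indices have been shifted so that $s_0+m=0$. Each assumption is made for all $s\ge0$, with constants independent of $\eps$ and $t$. The superscript $\eps$ is omitted from now on.

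\begin{assumption}\label{a1}
The map $t\mapsto\cL(t)$ is continuous from $[0,T]$ to the bounded operators $X^s\to X^{s-m}$, and $|\cL(t)u|_{s-m}\le C(s)|u|_s$.
\end{assumption}

\begin{assumption}\label{a2}
The map $\cF:[0,T]\times X^s\to X^{s-m}$ is continuous and G\^ateaux differentiable in $u$, and $\cF[t,0]=0$. The map $(t,u,v)\mapsto\cF_u[t,u]v$ is continuous from $[0,T]\times X^s\times X^s$ to $X^{s-m}$, and
$$
|\cF_u[t,u]v|_{s-m}\le C(s,|u|_0)\big(|v|_s+|u|_s|v|_0\big).
$$
\end{assumption}

\begin{assumption}\label{a3}
For $u\in E_T^{s+d}$, $f\in X_T^{s+d'}$ and $g\in X^{s+\mu}$, the problem
\begin{equation}\label{lin}
\dt v+\frac1\eps\cL(t)v+\cF_u[t,u]v=f,\qquad v_{\vert t=0}=g
\end{equation}
has a unique solution $v\in X^s_T$. For all $t\in[0,T]$,
$$
|v(t)|_s\le C(s,|u|_{E^d_T})\big(\cI^{s+d'}(t)+|u|_{E_T^{s+d}}\,\cI^{d'}(t)\big),
$$
where $\cI^s(t):=|g|_s+\int_0^t\sup_{t''\le t'}|f(t'')|_s\,dt'$.
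\end{assumption}

The last assumption is not used in the main theorem.

\begin{assumption}\label{a4}
The map $\cF[t,\cdot]:X^s\to X^{s-m}$ is of class $C^2$, and
$$
|\cF_{uu}[t,u](v,w)|_{s-m}\le C(s,|u|_0)\big(|v|_s|w|_0+|v|_0|w|_s+|u|_s|v|_0|w|_0\big).
$$
\end{assumption}

\begin{remark}
The hypotheses of \cite{AL} are Assumptions \ref{a1}--\ref{a4}, together with the existence of an evolution operator for $\dt+\eps^{-1}\cL$ that is uniformly bounded on each $X^s$. (We write the energy estimate at time $t$, which is the form in which it is used in \cite{AL}.) This additional hypothesis is a real restriction. The spaces of \cite[Section 4]{AL} require $\zeta\in H^s$ and $\nabla\cdot V\in H^s$. The acoustic flow issued from $(V,\zeta)=(0,\zeta_0)$ gives $\nabla\cdot V=|\nabla|\sin(t|\nabla|)\zeta_0$, so it does not preserve them.
\end{remark}

\section{A sharp Nash-Moser type theorem}\label{sectNM}

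\subsection{Statement of the theorem}

The data $y=(h,u_0)$ are measured in the scale
$$
Y^s:=X_T^{s+d'}\times X^{s+d'},
$$
with norms $\|\cdot\|_s$. Its interpolation spaces are $Y^{r,q}=\tX_T^{r+d',q}\times X^{r+d',q}$, with norms $\|\cdot\|_{r,q}$.

\begin{theorem}\label{th1}
Suppose that Assumptions \ref{a1}--\ref{a3} hold, and let $\sigma>d$ and $K>0$. There is $\uT\in(0,T]$ such that, for all $\eps$ and all data with $\|y\|_\sigma\le K$, the problem (\ref{ivp}) has a solution $u$ on $[0,\uT]$ with the following properties.\\
{\bf i.} For all $s<\sigma$, one has $|u|_{X^s_\uT}\le C(s,K)$.\\
{\bf ii.} For all $r>0$ and $1\le q\le\infty$ such that $y\in Y^{r,q}$,
$$
|u|_{\tX^{r,q}_\uT}\le C(r,K)\big(1+\|y\|_{r,q}\big).
$$
The time $\uT$ and the constants do not depend on $\eps$.
\end{theorem}

The first point, with $\sigma=P-d'$, shows that (\ref{range}) is sufficient. The second point gives the exact loss. For instance, let $X^s=H^s$ and $r>d$. If $u_0\in H^{r+d'}$ and $h\in\tX_T^{r+d',2}$, then $u\in C([0,\uT];H^r)$. Since $\uT$ does not depend on $r$, smooth data give smooth solutions on the same interval.

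\subsection{Proof of the theorem}

The iteration is carried out in an abstract setting. Let $(E^s,|\cdot|_s)$ and $(Y^s,\|\cdot\|_s)$ be two Banach scales. Let $c_0\ge1$ be a bound for the operators $\cS_\theta$ on $E^d$, and let $\cU=\{u\in E^\infty:|u|_d<R\}$. We consider a map $\Phi=L+N$, where $L:E^\infty\to Y^\infty$ is linear and continuous, and $N:\cU\to Y^\infty$ is continuous and G\^ateaux differentiable. We assume that, for all $u\in\cU$ and $s\ge0$,
\begin{equation}\label{H1}
\|N'(u)v\|_s\le C_s\big(|v|_{s+\mu}+|u|_{s+\mu}|v|_\mu\big).
\end{equation}
We also assume that, for $u\in\cU$ and $f\in Y^\infty$, the equation $\Phi'(u)v=f$ has a solution $v=\Psi(u)f\in E^\infty$ such that, for all $s\ge0$,
\begin{equation}\label{H2}
|\Psi(u)f|_s\le C_s\big(\|f\|_s+|u|_{s+d}\|f\|_0\big).
\end{equation}
No quantitative bound is required on $L$.

\begin{proposition}\label{prop}
Let $\sigma>d$ and $K>0$, and let $(B_s)_{s\ge0}$ be nonnegative numbers with $c_0B_0<R$. There are $j_*$ and $K'$ with the following property. Suppose that $J\ge j_*$, that $\|y\|_\sigma\le K$, and that $u_J\in E^\infty$ satisfies
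\begin{equation}\label{start}
|u_J|_{s+d}\le B_s\theta_J^s\quad(s\ge0),\qquad \|\Phi(u_J)-S_Jy\|_\sigma\le\theta_J^{-\sigma}.
\end{equation}
Then there is a sequence $(u_j)_{j\ge J}$ in $\cU$ such that $\|\Phi(u_j)\|_\sigma\le K'$, $\Phi(u_j)\to y$ in $Y^0$ and, for all $s,n\ge0$,
\begin{equation}\label{incr}
|u_{j+1}-u_j|_s\le C_s\big(\|\Delta_jy\|_s+\theta_j^s\|\Delta_jy\|_0\big)+C_{s,n}\theta_j^{-n}.
\end{equation}
The numbers $j_*$, $K'$ and $C_s$ depend only on $\sigma$, $K$, $R$, $(B_s)$, and the constants and exponents in (\ref{smooth}), (\ref{H1}), (\ref{H2}). The numbers $C_{s,n}$ depend in addition on $J$ and on bounds for the norms of $\Phi(u_J)-S_Jy$.
\end{proposition}

\begin{remark}
If $N(0)=0$ and $\|y\|_\sigma$ is small, one can take $u_J=0$. When $\Phi$ extends continuously to the ball of $E^d$, the argument below then gives a local surjection theorem from $Y^{r,q}$ to $E^{r,q}$, for all $r>d$. The proposition is therefore not specific to evolution equations.
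\end{remark}

We apply the proposition on an interval $[0,\tau]\subset[0,T]$, with $E^s=E^s_\tau$, $Y^s=X_\tau^{s+d'}\times X^{s+d'}$ and
$$
Lu=\big(\dt u+\eps^{-1}\cL u,\;u_{\vert t=0}\big),\qquad N(u)=(\cF[\cdot,u],0).
$$
Thus (\ref{ivp}) reads $\Phi(u)=y$. We need two lemmas. Their proofs, and that of the proposition, are given in the next two subsections.

\begin{lemma}\label{lemH}
For every $R$, the map $\Phi$ satisfies the hypotheses above, with constants independent of $\tau$ and $\eps$.
\end{lemma}

\begin{lemma}\label{lemstart}
There are numbers $B_s$ and $C_s$, independent of $J$ and $\eps$, with the following property. If $\|y\|_\sigma\le K$ and $\tau\le\theta_J^{-d-\mu}$, there is $u_J\in E^\infty$ such that, for all $s\ge0$,
$$
|u_J|_{s+d}\le B_s\theta_J^s,\qquad\|\Phi(u_J)-S_Jy\|_s\le C_s\tau\theta_J^{s+2\mu}.
$$
\end{lemma}

Take these numbers $B_s$, and let $R=c_0B_0+1$. By Lemma \ref{lemH}, the index $j_*$ does not depend on $\tau$ or $\eps$. Fix $J\ge j_*$ with $\theta_J\ge C_\sigma$, where $C_\sigma$ is the constant of Lemma \ref{lemstart}, and let
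$$
\tau=\uT:=\min\{T,\theta_J^{-2\sigma-2\mu-1}\}.
$$
Then (\ref{start}) holds, and all the constants in (\ref{incr}) are independent of $\eps$ and $y$.

By (\ref{incr}) and (\ref{block}), $|u_{j+1}-u_j|_0\le C\theta_j^{-\sigma}$. Hence $u_j$ converges in $E^0_\tau$ to some $u$. By Assumptions \ref{a1} and \ref{a2}, $\Phi(u_j)$ converges to $\Phi(u)$ in $X_\tau^{-m}\times X^0$, so $u$ solves (\ref{ivp}).

If $y\in Y^{r,q}$, we deduce from (\ref{incr}) and (\ref{env}) that
\begin{equation}\label{envu}
|u_{j+1}-u_j|_s\le C\big(\tilde c_j(y)+2^{-j}\big)\theta_j^{s-r}\qquad\mbox{for }s=0\mbox{ and }s=r+1.
\end{equation}
Since $u_J$ is bounded in every $E^s$, Lemma \ref{lemsum} gives the second point of the theorem. The first point follows by taking $r=\sigma$ and $q=\infty$. \qed

\subsection{Proof of Proposition \ref{prop}}

Choose $\kappa>0$ such that $\gamma:=\sigma-(1+\kappa)d>0$, and choose $B>B_0$ such that $c_0B<R$. Until the last paragraph of the proof, the constants do not depend on $j$ or $J$.

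\subsubsection{The scheme}
Set $e_{J-1}=\Phi(u_J)-S_Jy$ and $A_j=\sum_{i=J-1}^{j-1}e_i$, so that $A_{J-1}=0$. At step $j\ge J$, we try to increase $\Phi$ by
\begin{equation}\label{defh}
h_j:=S_{j+1}(y-A_j)-S_j(y-A_{j-1})=\Delta_j(y-A_{j-1})-S_{j+1}e_{j-1}.
\end{equation}
Once $u_{j+1}$ has been chosen, the error is $e_j:=\Phi(u_{j+1})-\Phi(u_j)-h_j$. By induction,
\begin{equation}\label{tele}
\Phi(u_j)=y+(S_j-1)(y-A_{j-1})+e_{j-1}.
\end{equation}
The induction hypothesis has two parts. The first one is
\begin{equation}\label{ind1}
\|e_{i-1}\|_\sigma\le\theta_i^{-\sigma}\qquad(J\le i\le j).
\end{equation}
It implies that $\|A_{j-1}\|_\sigma\le C$, and therefore that
\begin{equation}\label{esth}
\|h_j\|_s\le C_s\theta_j^{s-\sigma}\qquad(s\ge0).
\end{equation}
Write $\theta=\theta_j$ and $\Lambda=\theta^{1+\kappa}$. For $u\in E^\infty$ with $|u|_d\le B$, we have $\cS_\Lambda u\in\cU$, and we set
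$$
v(u):=\Psi(\cS_\Lambda u)h_j .
$$
Since $|\cS_\Lambda u|_{s+2d}\le C_s\Lambda^d|u|_{s+d}$, it follows from (\ref{H2}) and (\ref{esth}) that there are constants $a_s$ such that
\begin{equation}\label{gron}
|v(u)|_{s+d}\le a_s\theta^{-\gamma}\big(\theta^s+|u|_{s+d}\big)\qquad(s\ge0).
\end{equation}
The second part of the induction hypothesis is that, for all $s\ge0$,
\begin{equation}\label{ind2}
|u_j|_{s+d}\le(M_{s,j}-1)\theta_j^s,\qquad M_{s,j}:=(1+B_s)\exp\Big(a_s\sum_{i=J}^{j-1}\theta_i^{-\gamma}\Big).
\end{equation}
For each $s$, the numbers $M_{s,j}$ are bounded independently of $j$ and $J$. We take $j_*$ so large that $M_{0,j}-1\le B$ for all $j\ge J\ge j_*$. By (\ref{start}), both (\ref{ind1}) and (\ref{ind2}) hold for $j=J$.

\subsubsection{Construction of $u_{j+1}$}
Let $W_s(\lambda)=(M_{s,j}\exp(\lambda a_s\theta^{-\gamma})-1)\theta^s$. This function is convex and satisfies $W_s'=a_s\theta^{-\gamma}(\theta^s+W_s)$. The set
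$$
\cA=\big\{(\lambda,u)\in[0,1]\times E^\infty:\ |u|_{s+d}\le W_s(\lambda)\mbox{ for all }s\ge0\big\}
$$
is closed and contains $(0,u_j)$. Let $(\lambda,u)\in\cA$ and $v=v(u)$. By (\ref{gron}) and the convexity of $W_s$,
\begin{equation}\label{stay}
(\lambda+t,u+tv)\in\cA\qquad(0\le t\le1-\lambda).
\end{equation}
Moreover $|u|_s\le|u|_{s+d}\le C_s\theta^s$, so (\ref{H2}) gives
\begin{equation}\label{estv}
|v|_s\le V_s:=C_s\big(\|h_j\|_s+\theta^s\|h_j\|_0\big)\le C_s'\theta^s.
\end{equation}

Consider the truncated map $\Phi_\Lambda(u)=Lu+N(\cS_\Lambda u)$. As $Lv=h_j-N'(\cS_\Lambda u)v$, the operator $L$ does not appear in the defect
\begin{align*}
\rho(t)&:=\frac{\Phi_\Lambda(u+tv)-\Phi_\Lambda(u)}t-h_j\\
&\phantom{:}=\frac{N(\cS_\Lambda u+t\cS_\Lambda v)-N(\cS_\Lambda u)}t-N'(\cS_\Lambda u)v .
\end{align*}
By (\ref{H1}) and the mean value inequality,
$$
\|\rho(t)\|_s\le\eta_s:=C_s\theta^{s+2\mu}\qquad(s>0,\ 0<t\le1-\lambda).
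$$
As $t\to0$, $\rho(t)$ tends to $N'(\cS_\Lambda u)(\cS_\Lambda-1)v$. For all $s,r\ge0$, we have
\begin{equation}\label{tail}
|(1-\cS_\Lambda)v|_s+|(1-\cS_\Lambda)u|_s\le C_{s,r}\Lambda^{-r}\theta^{s+r}=C_{s,r}\theta^{s-\kappa r}.
\end{equation}
Hence the norm of this limit in $Y^0$ is at most $C_n\theta^{-n}$, for every $n$. Set
$$
\eta_0:=\exp(-\theta)+\inf_nC_n\theta^{-n}.
$$
Then $\|\rho(t)\|_0\le\eta_0$ for all small enough $t>0$. The numbers $V_s$ and $\eta_s$ do not depend on the point $(\lambda,u)\in\cA$.

We order $\cA$ by declaring that $(\lambda,u)\preceq(\bar\lambda,\bar u)$ if $\lambda\le\bar\lambda$ and, for all $s\ge0$,
$$
|\bar u-u|_s\le(\bar\lambda-\lambda)V_s,\qquad
\|\Phi_\Lambda(\bar u)-\Phi_\Lambda(u)-(\bar\lambda-\lambda)h_j\|_s\le(\bar\lambda-\lambda)\eta_s .
$$
Along a chain, $u$ is a Lipschitz function of $\lambda$ in each norm. It therefore converges in $E^\infty$ as $\lambda$ tends to its supremum. Since $\cA$ is closed and $\Phi_\Lambda$ is continuous, the limit is an upper bound for the chain. By Zorn's lemma, there is a maximal element $(\lambda,u)\succeq(0,u_j)$.

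If $\lambda<1$, then (\ref{stay}), (\ref{estv}) and the bounds on $\rho(t)$ show that $(\lambda+t,u+tv(u))$ is strictly larger for small $t>0$. Thus $\lambda=1$, and we define $u_{j+1}=u$. Since $(1,u_{j+1})\in\cA$, the bound (\ref{ind2}) holds at rank $j+1$. We also have
\begin{equation}\label{step}
|u_{j+1}-u_j|_s\le V_s,\qquad\|\Phi_\Lambda(u_{j+1})-\Phi_\Lambda(u_j)-h_j\|_s\le\eta_s .
\end{equation}

\subsubsection{Estimate of the error}
Interpolate the second bound of (\ref{step}) between the indices $0$ and $2s$. This shows that its left-hand side is at most $C_{s,n}\theta^{-n}$, for all $s$ and $n$. The same bound holds for $\Phi(u)-\Phi_\Lambda(u)=N(u)-N(\cS_\Lambda u)$ when $u=u_j$ or $u=u_{j+1}$, by (\ref{H1}), (\ref{tail}) and the mean value inequality. Consequently,
\begin{equation}\label{este}
\|e_j\|_s\le C_{s,n}\theta_j^{-n}\qquad(s,n\ge0).
\end{equation}
Taking $s=\sigma$ and $n=\sigma+1$, and increasing $j_*$, we obtain (\ref{ind1}) at rank $j+1$. The induction is complete.

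By (\ref{tele}) and (\ref{ind1}), $\Phi(u_j)$ is bounded in $Y^\sigma$ and tends to $y$ in $Y^0$. Let us now allow the constants to depend on $J$ and on the norms of $e_{J-1}$. By (\ref{este}), the sequence $(A_j)$ is bounded in every $Y^s$. It follows from (\ref{defh}), (\ref{block}) and (\ref{este}) that $\|h_j-\Delta_jy\|_s\le C_{s,n}\theta_j^{-n}$. With (\ref{estv}) and (\ref{step}), this gives (\ref{incr}). \qed

\subsection{Proof of Lemmas \ref{lemH} and \ref{lemstart}}

\subsubsection{Proof of Lemma \ref{lemH}}
The continuity of $\cF_u[t,u]v$ and the compactness of $[0,\tau]$ imply that $N$ is G\^ateaux differentiable. Assumption \ref{a2} at the index $s+\mu$ gives (\ref{H1}), and hence the continuity of $N$.

To prove (\ref{H2}), we extend the source term to $[0,T]$ by its value at $\tau$. We extend $u$ by
\begin{equation}\label{ext}
u(\tau+t)=2u(\tau)-u\big(\tau-\tau\tanh(t/\tau)\big)\qquad(t\ge0).
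\end{equation}
This extension is $C^1$ in time and multiplies the $E^s$ norms by at most $3$. Assumption \ref{a3} gives a solution $v$ of (\ref{lin}), with the required bound in $X^s_\tau$. On $[0,\tau]$, the equation gives
$$
|\eps\dt v|_{s-m}\le C\big(|v|_s+|u|_s|v|_0+|f|_{s-m}\big),
$$
where the norms are those of the scale $X$. This completes the bound in $E^s_\tau$. \qed

\subsubsection{Proof of Lemma \ref{lemstart}}
Write $\theta=\theta_J$ and $Q[u]=\cF[\cdot,u]-\cF_u[\cdot,0]u$, and set
$$
w=\Psi(0)S_Jy,\qquad z=\Psi(0)(Q[w],0),\qquad u_J=w-z.
$$
By (\ref{H2}), $|w|_{E_\tau^{s+d}}\le C\theta^s\|y\|_d$. Since $z$ vanishes at $t=0$, the time integral in Assumption \ref{a3} gives
$$
|z|_{X^s_\tau}\le C\tau|Q[w]|_{X_\tau^{s+d'}}\le C\tau\theta^{s+\mu}.
$$
In particular $|z|_{X_\tau^{s+d}}\le C\theta^s$. By the equation for $z$,
$$
|\eps\dt z|_{X_\tau^{s+d-m}}\le C\big(|z|_{X_\tau^{s+d}}+|w|_{X_\tau^{s+d}}\big)\le C\theta^s,
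$$
and the first estimate follows. Finally $\Phi(u_J)-S_Jy=(Q[w-z]-Q[w],0)$. By Assumption \ref{a2}, its norm in $Y^s$ is at most
$$
C\big(|z|_{X_\tau^{s+\mu}}+\theta^{s+\mu}|z|_{X^0_\tau}\big)\le C\tau\theta^{s+2\mu}.
$$
This is the second estimate. \qed

\section{Further results}\label{sectfurther}

\subsection{Uniqueness and continuous dependence}

Recall that $\delta=\max\{d,\mu\}$. With a second derivative, the problem is well posed in the whole range of Theorem \ref{th1}, including the case $\sigma\le\delta$.

\begin{theorem}\label{th2}
Suppose that Assumptions \ref{a1}--\ref{a4} hold.\\
{\bf i.} For $y\in Y^d$ and $0<\tau\le T$, the problem (\ref{ivp}) has at most one solution in $X^\delta_\tau$.\\
{\bf ii.} Let $\sigma>d$ and $K>0$. After decreasing $\uT$, independently of $\eps$, the solution $u$ of Theorem \ref{th1} is the limit in $X^0_\uT$ of the smooth solutions with data $S_jy$. On the ball $\|y\|_\sigma\le K$, the map $y\mapsto u$ satisfies
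$$
|u-\bar u|_{X^0_\uT}\le C(K)\|y-\bar y\|_0 .
$$
{\bf iii.} If $r>0$ and $q<\infty$, this map is continuous from $\{y\in Y^{r,q}:\|y\|_\sigma\le K\}$ to $\tX^{r,q}_\uT$.
\end{theorem}

\begin{proof}
{\bf i.} Let $u,\bar u\in X^\delta_\tau$ be solutions with data $y,\bar y\in Y^d$, and let $w=\bar u-u$. By the equation, $u\in E^d_\tau$ and $w\in E^\mu_\tau$. The function $w$ solves (\ref{lin}) on $[0,\tau]$ with source $\bar h-h-H$, where $H=\cF[\cdot,\bar u]-\cF[\cdot,u]-\cF_u[\cdot,u]w$. By Assumption \ref{a4},
$$
|H|_{d'}\le C(|u|_\mu+|\bar u|_\mu)\,|w|_\mu|w|_0,
$$
where $C(\cdot)$ is a nondecreasing function. Extend $u$ and $w$ by (\ref{ext}). The extension of $w$ solves (\ref{lin}) on $[0,T]$ with a source in $X_T^{d'}$, so Assumption \ref{a3} applies to it with $s=0$. Gronwall's lemma on $[0,\tau]$ gives
\begin{equation}\label{lip}
|w|_{X^0_\tau}\le C_0\|y-\bar y\|_0\exp\big(C_1|w|_{X^\mu_\tau}\big).
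\end{equation}
Here $C_0$ depends only on $|u|_{E^d_\tau}$, while $C_1$ also depends on the $X^\mu_\tau$ norms of $u$ and $\bar u$. Only the restrictions of the data to $[0,\tau]$ matter in this estimate. Uniqueness follows.

{\bf ii.} Increase the constant $K'$ of Proposition \ref{prop} so that it also bounds $\|S_jy\|_\sigma$. Let $\tau$ be the smaller of the times that Theorem \ref{th1} associates with $K$ and $K'$. For $y\in Y^\infty$ with $\|y\|_\sigma\le K'$, there is a unique smooth solution $G(y)$ on $[0,\tau]$, and $|G(y)|_{E^d_\tau}\le C(K')$.

Join two such data $y$ and $\bar y$ by the segment $(y_\lambda)_{0\le\lambda\le1}$. The functions $G(y_\lambda)$ are bounded in every $X^s_\tau$. By (\ref{lip}), they are Lipschitz in $\lambda$ with values in $X^0_\tau$. By interpolation, they are uniformly continuous with values in $X^\mu_\tau$. Apply (\ref{lip}) to consecutive points of a subdivision of $[0,1]$, add the inequalities, and let the mesh tend to zero. The exponential factors tend to $1$, and we get
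$$
|G(y)-G(\bar y)|_{X^0_\tau}\le C(K')\|y-\bar y\|_0 .
$$
Thus $G$ extends by continuity in the norm of $Y^0$, with the same Lipschitz constant. By uniqueness, the iterates of Proposition \ref{prop} satisfy $u_j=G(\Phi(u_j))$ on $[0,\tau]$; here the source term of $\Phi(u_j)$ is extended to $[0,T]$ by its final value. Hence $u=G(y)=\lim G(S_jy)$.

{\bf iii.} We use the frequency envelope argument, see \cite{ABITZ}. Let $y^n\to y$ in $Y^{r,q}$, and let $u^n$ and $u$ be the corresponding solutions. The sequences $(\tilde c_j(y^n))_j$ have uniformly small tails in $\ell^q$. By (\ref{envu}) and Lemma \ref{lemsum}, so do the sequences $(c_k(u^n))_k$. For each fixed $k$, the second point gives $c_k(u^n-u)\le C_k|u^n-u|_{X^0_\tau}\to0$. The result follows.
\end{proof}

\subsection{A remark on the source term}

Energy methods usually give Assumption \ref{a3} with $|g|_s+\int_0^t|f|_s$ in place of $\cI^s(t)$. In that case, and if $\mu>0$, the second point of Theorem \ref{th1} holds for all $h$ bounded in time with values in $X^{r+d',q}$. In Sobolev spaces, one can therefore take $h\in C([0,T];H^{r+d'})$.

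To see this, use in the proof of Theorem \ref{th1} the weaker norms
$$
\|(f,g)\|_s=|g|_{s+d'}+\int_0^\tau|f|_{s+d'}\,dt+|f|_{X_\tau^{s-m}}.
$$
Lemmas \ref{lemH} and \ref{lemstart} remain true, and Proposition \ref{prop} does not use the completeness of $Y^s$. Applying (\ref{env}) at each time, with the index $r+d'$, we obtain (\ref{envu}) with $\tilde c_j(y)$ replaced by
$$
\tilde c_j(u_0)+\int_0^\tau\tilde c_j(h(t))\,dt+\theta_j^{-\mu}\sup_t|h(t)|_{r+d',q}.
$$
This sequence belongs to $\ell^q$ by Minkowski's inequality.

\section{Optimality of the results}\label{sectopt}

\subsection{The statements}

In the examples below, $T=1$, $\cL=0$ and $u_0=0$. The map $\cF$ does not depend on $\eps$, and $h$ does not depend on $t$. In particular, the evolution operator required in \cite{AL} is the identity.

\begin{theorem}\label{th3}
Let $m>0$, $d>0$ and $d'\ge0$.\\
{\bf i.} For every $\sigma>0$, there are a Banach scale, an equation satisfying Assumptions \ref{a1}--\ref{a4}, and $h\in X^{\sigma+d'}$, such that (\ref{ivp}) has no solution in $X^\sigma_\tau$ for any $\tau>0$. If $\sigma=d$, one can arrange that there is no solution in any space $X^s_\tau$.\\
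{\bf ii.} There are a Hilbert scale with $X^s=X^{s,2}$, an equation satisfying Assumptions \ref{a1}--\ref{a3}, and $h\in X^{d+d',1}$, such that (\ref{ivp}) has no solution in any space $X^s_\tau$. If $m>d$, Assumption \ref{a4} holds as well.\\
{\bf iii.} If $0<\alpha<(d'-m)/4$, there are a Hilbert scale and an equation satisfying Assumptions \ref{a1}--\ref{a4} such that, for $h=0$, the problem (\ref{ivp}) has a nonzero solution in $X^s_\tau$ for all $s<\alpha$ and all $\tau>0$.
\end{theorem}

\begin{corollary}
Let $m,d>0$ and $D,P\ge0$. Consider the following assertion: under the hypotheses of \cite{AL}, every family of data bounded in $X^P_T\times X^{P+m}$ gives a family of solutions bounded in $X^D_\uT$, for some $\uT>0$. This assertion is true if and only if (\ref{range}) holds.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem \ref{th1}. If $P\le d+d'$, use Theorem \ref{th3}.i with $\sigma=d$. If $d+d'<P\le D+d'$, use it with $\sigma=D$.
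\end{proof}

\begin{remark}
Theorem \ref{th3}.iii shows that unconditional uniqueness cannot hold in the whole range of existence. We do not determine the exact threshold for it: uniqueness holds in $X^\delta_\tau$, and it can fail below the index $(d'-m)/4$. We also leave open the endpoint $\sigma=d$ in the special case where the scale is Hilbertian, Assumption \ref{a4} holds and $m\le d$.
\end{remark}

\subsection{Common features of the examples}

The unknown $u$ is a countable family of real coordinates, and each coordinate $x$ is given a frequency $\xi_x\ge1$. Unless otherwise stated, $|u|_s^2=\sum_x\xi_x^{2s}x^2$. The operator $\cS_\theta$ keeps the coordinates of frequency at most $\theta$. For these Hilbert norms, $X^s=X^{s,2}$.

The map $\cF$ is a sum of smooth terms, each of which involves finitely many coordinates. To check Assumption \ref{a2} or \ref{a4}, it is enough to prove the corresponding estimate for each term, with summable constants. The series and its derivatives then converge uniformly on bounded sets.

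The coordinates of the solution of (\ref{lin}) are denoted by $\hat x$, and those of its data by $f_x$ and $g_x$. We write $[x]=\sup_{[0,t]}|x|$ and $\cI^s=\cI^s(t)$. Our bounds are on the sequences $([\hat x])_x$, so continuity in time follows by dominated convergence. Except in Section \ref{sectnonuniq}, the nonlinear and the linearized systems are triangular, and each has exactly one coordinatewise solution.

Given a frequency $\xi_n\ge2^n$ and a time $t_n\ge1/n$, an \emph{amplifier} is an equation
$$
\dot x_n=a_n(t)x_n+h_n .
$$
Here $a_n\ge0$ is smooth, is supported in $(t_n,2t_n)$, has integral $d'\log\xi_n$, and is at most $Cn\log\xi_n$. These terms satisfy Assumptions \ref{a2} and \ref{a4}, because $\sum_n n\,\xi_n^{-m}\log\xi_n<\infty$. By Minkowski's inequality,
\begin{equation}\label{amp1}
\|(\xi_n^s[\hat x_n])_n\|_{\ell^2}\le\cI^{s+d'}.
\end{equation}
If $x_n(0)=0$ and $h_n$ is a positive constant, then $x_n\ge0$ and
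\begin{equation}\label{amp2}
x_n(t)\ge t_n\xi_n^{d'}h_n\qquad(t\ge2t_n).
\end{equation}

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. The next lemma turns a failure of boundedness in $X^d$ into nonexistence.

\begin{lemma}\label{lemfuse}
Consider a triangular system as above that satisfies Assumptions \ref{a1}--\ref{a3}, and let $u(t)$ be its coordinatewise solution. Let $\varphi_n$ be linear forms, each depending on finitely many coordinates, such that $|\varphi_n(v)|\le|v|_d/n$. Suppose that, for each $t_*>0$, one has $\varphi_n(u(t))\ge1$ on $[t_*,1]$ for all large $n$.

Then one can add coordinates, with a source term in $X^\infty$, so that the new system satisfies the same assumptions and has no solution in any space $X^s_\tau$. Assumption \ref{a4} is preserved.
\end{lemma}
\begin{proof}
Let $b_n\ge1$ be such that $|\varphi_n(v)|\le b_n|v|_0$. Choose $\Xi_n\ge2^n$ such that $\sum b_n^2\,\Xi_n^{-m/2}<\infty$. Add coordinates $r_n$ of frequency $\Xi_n$, with the weighted $\ell^2$ norms and the equations
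$$
\dot r_n=\Xi_n^{m/2}\chi(\varphi_n(u))\,r_n+\exp(-\Xi_n^{m/4}).
$$
The $n$-th term satisfies the estimates of Assumptions \ref{a2} and \ref{a4} with constant $Cb_n^2\,\Xi_n^{-m/2}$.

Suppose that the reference state has norm at most $R$ in $X^d_T$. For $n>2R$, the linearized equation is $\dt\hat r_n=f_{r_n}$. There are finitely many other indices. For them the coefficients are bounded in terms of $R$, so $\Xi_n^s[\hat r_n]\le C(s,R)\cI^{d'}$. Hence Assumption \ref{a3} holds.

For fixed $t>0$ and large $n$, we have $r_n(t)\ge\frac t2\exp(\frac t2\Xi_n^{m/2}-\Xi_n^{m/4})$. This grows faster than any power of $\Xi_n$.
\end{proof}

\subsection{The loss of derivatives: proof of Theorem \ref{th3}.i}

Let $\xi_1=2$ and $\xi_{n+1}=\xi_n^A$, and set $\lambda_n=\xi_{n-1}^{\sigma+d/2}$. We take $A\ge\max\{2,2\sigma/d\}$ so large that $\lambda_n^2\le\xi_n^{\min\{m,d\}/2}$. The coordinates $x_n$ ($n\ge1$) and $z_n$ ($n\ge2$) have frequency $\xi_n$, and the norms are
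$$
|u|_s=\|(\xi_n^sx_n)\|_{\ell^2}+\|(\xi_n^sz_n)\|_{\ell^{p(s)}},\qquad p(s)=\begin{cases}2&\mbox{if }s<\sigma,\\1&\mbox{if }s\ge\sigma.\end{cases}
$$
These norms are nondecreasing in $s$. The bounds (\ref{smooth}) are obvious for $s=s'$, and they follow for $s<s'$ by summing lacunary series. So this is a Banach scale. The system is
$$
\dot x_n=a_n(t)x_n+n^{-3/4}\xi_n^{-\sigma-d'},\qquad \dot z_n=\chi(\lambda_nx_{n-1})\,x_n,
$$
where the first equation is an amplifier with $t_n=n^{-1/4}$. The source belongs to $X^{\sigma+d'}$. The $n$-th nonlinear term satisfies the estimates of Assumptions \ref{a2} and \ref{a4} with constant $C\lambda_n^2\xi_n^{-m}$, which is summable.

Let us check Assumption \ref{a3}. Given a reference state $u\in X_T^{s+d}$, let $\mathcal J$ be the set of $n$ such that $\lambda_nx_{n-1}>1/2$ at some time. Then
$$
[\hat z_n]\le|g_{z_n}|+\int_0^t|f_{z_n}|+C\lambda_n[x_n][\hat x_{n-1}]+{\bf 1}_{n\in\mathcal J}[\hat x_n].
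$$
We multiply by $\xi_n^s$ and take the $\ell^{p(s)}$ norm. The first two terms contribute at most $\cI^s$. The third one contributes at most $C\sum_n\lambda_n\xi_n^{-d}|u|_{X_T^{s+d}}\cI^{d'}$, and this series converges. If $s<\sigma$, the last term is controlled by (\ref{amp1}).

If $s\ge\sigma$, every $n\in\mathcal J$ satisfies $|u|_{X_T^{s+d}}\ge\frac12\xi_{n-1}^{s-\sigma+d/2}$. Thus $\mathcal J$ is finite. Suppose that it is not empty, and let $k$ be its largest element. Since $A(s-\sigma+d/2)\ge s$, we have $\sum_{n\le k-2}\xi_n^s\le C|u|_{X_T^{s+d}}$. Treating the indices $k-1$ and $k$ separately, we get from (\ref{amp1})
$$
\sum_{n\in\mathcal J}\xi_n^s[\hat x_n]\le2\,\cI^{s+d'}+C|u|_{X_T^{s+d}}\,\cI^{d'}.
$$
This proves Assumption \ref{a3}.

Consider now the solution of the nonlinear system. By (\ref{amp2}), $x_n(t)\ge\xi_n^{-\sigma}/n$ for $t\ge2t_n$. Fix $t_*>0$. For large $n$, we have $\chi(\lambda_nx_{n-1})=1$ on $[t_*/2,1]$, and therefore
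$$
\xi_n^\sigma z_n(t)\ge\frac{t_*}{2n}\qquad(t\ge t_*).
$$
Hence $u(t)\notin X^\sigma$ for all $t>0$. If $\sigma=d$, we apply Lemma \ref{lemfuse} with
$$
\varphi_n(u)=\frac1n\sum_{2\le k\le\exp(n^2)}\xi_k^dz_k .
$$
This proves the last assertion. \qed

\subsection{The threshold: proof of Theorem \ref{th3}.ii}

The coordinates $x_n$ and $z_n$ now have frequencies $\xi_n$ and $\zeta_n=n^{4/d}\xi_n$, where $\xi_n\ge2^n$ will be chosen below. Let $\rho_n$ be smooth and compactly supported, with $\rho_n(Z)=Z$ for $|Z|\le n^2$ and $\rho_n(Z)\le Z$ for $Z\ge0$. Define
$$
\nu_n(X)=\frac{e^n}{1+e^X},\qquad\Gamma_n(X,Z)=n^2\tanh(X/2)-\nu_n(X)\rho_n(Z).
$$
The system is
$$
\dot x_n=a_n(t)x_n+n^{-2}\xi_n^{-d-d'},\qquad\dot z_n=\zeta_n^{-d}\,\Gamma_n(\zeta_n^dx_n,\zeta_n^dz_n),
$$
where the first equation is an amplifier with $t_n=1/n$. The source belongs to $X^{d+d',1}$.

We have $\Gamma_n(0,0)=0$. The first and second derivatives of $\Gamma_n$ are bounded by a number $b_n$ that does not depend on $\xi_n$. The $n$-th nonlinear term therefore satisfies the estimate of Assumption \ref{a2} with constant $Cb_nn^{4s/d}\zeta_n^{-m}$, and that of Assumption \ref{a4} with constant $Cb_nn^{4s/d}\zeta_n^{d-m}$. Choose $\xi_n$ so large that $b_n\zeta_n^{-m}\le2^{-n}$ and, if $m>d$, that $b_n\zeta_n^{d-m}\le2^{-n}$. Then Assumption \ref{a2} holds, and so does Assumption \ref{a4} when $m>d$.

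To check Assumption \ref{a3}, take a reference state with $|u|_{X^d_T}\le R$. The finitely many indices with $n^2\le R$ contribute at most $C(s,R)\cI^{d'}$. For the other indices, $\rho_n$ is the identity near $\zeta_n^dz_n$. Observe that
$$
|\nu_n'|\le\nu_n,\qquad 0\le\frac{d}{dX}\tanh(X/2)\le2e^{-n}\nu_n(X).
$$
With $\nu=\nu_n(\zeta_n^dx_n(t))>0$, the linearized equation thus takes the form
$$
\dt\hat z_n=-\nu\hat z_n+\beta\hat x_n+f_{z_n},\qquad|\beta|\le\nu\,\big(2n^2e^{-n}+\zeta_n^d|z_n|\big).
$$
Since $\int_0^t\nu(t')\exp(-\int_{t'}^t\nu)\,dt'\le1$, we obtain
$$
\zeta_n^s[\hat z_n]\le\zeta_n^s\Big(|g_{z_n}|+\int_0^t|f_{z_n}|\Big)+2n^{2+4s/d}e^{-n}\xi_n^s[\hat x_n]+|u|_{X_T^{s+d}}[\hat x_n].
$$
The factor $n^{2+4s/d}e^{-n}$ is bounded in $n$. Taking $\ell^2$ norms and using (\ref{amp1}), we get Assumption \ref{a3}.

For the solution of the nonlinear system, $x_n\ge0$, and hence $Z_n:=\zeta_n^dz_n\ge0$. For $t\ge2/n$, the bound (\ref{amp2}) gives $\zeta_n^dx_n\ge n$. It follows that $\nu\le1$ and $\dot Z_n\ge n^2/3-Z_n$, so that
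$$
Z_n(t)\ge\frac{n^2}3\big(1-e^{-(t-2/n)}\big)\qquad(t\ge2/n).
$$
We conclude by Lemma \ref{lemfuse}, with $\varphi_n(u)=\zeta_n^dz_n/n$. \qed

\subsection{Nonuniqueness: proof of Theorem \ref{th3}.iii}\label{sectnonuniq}

Let $\xi_n=2^n$ and $\tau_n=\xi_n^{-m-2\alpha}$. We only use indices $n\ge n_0$, where $n_0\ge3$ is so large that $\tau_n\le1/n$ for these indices. The coordinates $z_n\in\R$ and $w_n\in\mathbb C=\R^2$ have frequency $\xi_n$. Choose smooth nonnegative functions of time, all bounded by $Cn^2$, as follows:
\begin{itemize}
\item $\beta_n$ is supported in $(\frac1{n+1},\frac1n)$ and has integral $1$;
\item $b_n$ is supported in $(\frac1n,\frac1n+\tau_n)$ and has integral $\tau_n/2$;
\item $a_n$ is supported in $(\frac2n,\frac3n)$ and has integral $(m+4\alpha)\log\xi_n$.
\end{itemize}
The system is
$$
\dot z_n=2^\alpha\beta_nz_{n+1},\qquad\dot w_n=a_nw_n+\xi_n^{-2\alpha}b_n\big(e^{2\pi i\xi_n^\alpha z_n}-1\big).
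$$
The estimates of Assumptions \ref{a2} and \ref{a4} hold termwise, with constants $C_sn^2\xi_n^{-m}$. Besides zero, there is the solution
$$
z_n(t)=\xi_n^{-\alpha}\int_0^t\beta_n,\qquad w_n=0.
$$
It belongs to $X^s_T$ for all $s<\alpha$, and it vanishes on no interval $[0,\tau]$.

It remains to check Assumption \ref{a3}. Since $d'>\alpha$, the Neumann series for the equations on $\hat z_n$ converges. It gives a solution of (\ref{lin}) with
$$
[\hat z_n]\le\sum_{k\ge n}2^{\alpha(k-n)}\Big(|g_{z_k}|+\int_0^t|f_{z_k}|\Big)\le C\xi_n^{-s-d'}\cI^{s+d'}
$$
and then $[\hat w_n]\le C\xi_n^{m+4\alpha-s-d'}\cI^{s+d'}$. As $d'>m+4\alpha$, the energy estimate follows.

For uniqueness, consider a solution in $X^0_T$ of (\ref{lin}) with zero data. Each $\hat z_n$ is constant on $[1/n,1]$, and the equations show that its value there is $c\,\xi_n^{-\alpha}$, with $c$ independent of $n$. Therefore
$$
\hat w_n(1)=2\pi ic\,\tau_n^{-1}\int_0^1b_n(t)e^{2\pi i\xi_n^\alpha z_n(t)}\,dt,
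$$
where $z_n$ now denotes the coordinate of the reference state. This state belongs to $E^0_T$, so $|\dot z_n|\le C\xi_n^m$ for fixed $\eps$. On the support of $b_n$, the phase thus varies by $O(\xi_n^{m+\alpha}\tau_n)=o(1)$. It follows that $|\hat w_n(1)|\to\pi|c|$. Since the solution belongs to $X^0$ at time $1$, we must have $c=0$. All the $\hat z_n$ and $\hat w_n$ then vanish. \qed

\end{document}
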